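\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbC}{\mathbb C}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\frakD}{\mathfrak D}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem*{theorem*}{Theorem}

\title{Virtually abelian K\"ahler groups\\ and the polar decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Baues and Riesterer proved that a virtually abelian K\"ahler group is the
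fundamental group of a smooth projective variety over a number field, and
that such groups are recognised by an invariant integral symplectic form.
We give a short proof of their results. The abelian variety on which the
construction depends is obtained from the square root of a single positive
matrix.
\end{abstract}

\section{Introduction}

The fundamental groups of compact K\"ahler manifolds are known as K\"ahler
groups, and those of smooth complex projective varieties as projective
groups. (Manifolds are assumed to be connected.) Each projective group is
K\"ahler, by restriction of the Fubini--Study metric. On finite groups
neither notion imposes a condition, as Serre \cite[Prop.~15]{Serre} showed:

\begin{theorem*}
Given a finite group $G$, one can find a smooth complex projective variety
$Y$ with $\pi_1(Y)\cong G$.
\end{theorem*}

The case of groups with an abelian subgroup of finite index was settled by
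Baues and Riesterer \cite{BR}. Their proof draws on the Riemannian geometry
of Siegel space and on the theory of complex multiplication. This note is
concerned with the question: \emph{What is needed beyond Serre's theorem and
the classical theorems of Hodge and Kodaira?} We shall see that it is enough
to average over a finite group and to diagonalise one symmetric matrix. The
passage to number fields is then a general specialisation argument.

\subsection{The characterisation theorem}

Throughout, $\Gamma$ is a finitely generated virtually abelian group. We fix
any extension
\[
 0\longrightarrow\Lambda\longrightarrow\Gamma\longrightarrow G
 \longrightarrow 1,\qquad \Lambda\cong\bbZ^n,\quad G\text{ finite},
\]
and write $\bar\gamma$ for the image of $\gamma\in\Gamma$ in $G$. Conjugation
gives a representation $\mu:G\to\GL(\Lambda)$, which need not be faithful.
Put $V_\bbQ=\Lambda\otimes\bbQ$ and $V=\Lambda\otimes\bbR$. We abbreviate
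$\mu(g)v$ to $gv$, and the word \emph{invariant} refers to this action.

A \emph{complex structure} is an endomorphism $J$ of $V$ with $J^2=-\id$. It
is invariant when it commutes with $G$. A bilinear form on $V$ is
\emph{integral}, or \emph{rational}, if its values on $\Lambda\times\Lambda$
are so. It is \emph{symplectic} if it is alternating and non-degenerate on
$V$. A \emph{polarisation} of $J$ is an integral alternating form $\omega$
for which $\omega(\cdot,J\cdot)$ is an inner product, that is, symmetric and
positive definite. The symmetry amounts to $\omega(J\cdot,J\cdot)=\omega$, so
this is the definition of \cite{BR} up to the sign of $\omega$.

\begin{theorem}[Baues--Riesterer]\label{thm:main}
Each of the following statements implies the others:
\begin{enumerate}
\item $\Gamma$ is a K\"ahler group.
\item $V$ carries an invariant complex structure.
\item $V$ carries an invariant integral symplectic form.
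\item $V$ carries an invariant complex structure which has a polarisation.
\item $\Gamma$ is a projective group.
\end{enumerate}
\end{theorem}

\noindent
Condition 3 is unaffected by conjugating $\mu$ in $\GL(\Lambda)$. Thus the
theorem comprises Theorems 1.1--1.4 and Corollary 1.5 of \cite{BR}.

\paragraph{Number fields}
The variety in condition 5 can be given by equations with algebraic
coefficients \cite[Theorem 1.6]{BR}:

\begin{theorem}\label{thm:fields}
Under the conditions of Theorem \ref{thm:main}, $\Gamma\cong\pi_1(X)$ for a
smooth projective variety $X\subset P^N\bbC$ defined over a number field.
\end{theorem}

\subsubsection{Groups without torsion}

The same construction yields \cite[Corollaries 1.7 and 1.8]{BR}:

\begin{corollary}\label{cor:flat}
Each of the following statements implies the others:
\begin{enumerate}
\item $\Gamma$ is K\"ahler and has no torsion.
\item $\Gamma\cong\pi_1(M)$ for a projective manifold $M$ with a flat
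K\"ahler metric.
\item $\Gamma\cong\pi_1(M)$ for a compact flat K\"ahler manifold $M$.
\item $\Gamma\cong\pi_1(M)$ for a compact aspherical K\"ahler manifold $M$.
\end{enumerate}
\end{corollary}

\subsection{Deformation of invariant complex structures}

Every finite-dimensional $\bbQ[G]$-module contains a $G$-stable lattice, and
so occurs as $V_\bbQ$. Hence the equivalence of conditions 2, 3 and 4 in
Theorem \ref{thm:main} also gives \cite[Theorem 1.9]{BR}.

Let $\frakD(G)\subset\End(V)$ be the space of invariant complex structures.
Call $J$ \emph{of CM type} if the complex torus $(V,J)/\Lambda$ is isogenous
to a product of tori $T_j$ such that $\End(T_j)\otimes\bbQ$ contains a
CM-field of degree $2\dim T_j$. The formula which proves Theorem
\ref{thm:main} gives the density theorem \cite[Theorem 1.10]{BR} in a
sharper form:

\begin{theorem}\label{thm:deformation}
Let $U$ be a neighbourhood of $J_0$ in $\frakD(G)$. Then a path in $U$ joins
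$J_0$ to a complex structure which has a polarisation and is of CM type.
\end{theorem}

A holomorphic action of $G$ on a complex torus $(V,J_0)/\Lambda$ is affine.
If its linear part is $\mu$, it stays holomorphic for every $J\in\frakD(G)$.
Such an action therefore has arbitrarily small deformations to actions on
abelian varieties, and if it is rigid, the torus is itself an abelian
variety.

\subsection{Notes}

The central step in Theorem \ref{thm:main} leads from condition 2 to
condition 4. Johnson \cite{Johnson}, who treated flat manifolds, obtained it
from Albert's classification of division algebras with positive involution
and from complex multiplication. Baues and Riesterer \cite[\S4]{BR} use
Cartan's fixed point theorem on Siegel space, and they prove the continuity
of barycentres in order to deform $J$. Catanese, Demleitner and Claudon
\cite[Appendix]{CD}, following Graf and a method of Green and Voisin, show
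that a map from a Hodge bundle over the equivariant Teichm\"uller space is a
submersion. The body of \cite{CD} proves Ekedahl's theorem on rigid actions
and their CM-fields.

Here Lemma \ref{lemma:polar}, which uses only the spectral theorem, takes the
place of these tools. Theorem \ref{thm:main} is proved without deforming a
complex structure and without decomposing the representation. For Theorem
\ref{thm:fields}, the proof in \cite[\S5]{BR} returns to Albert's
classification and follows the fields of definition of abelian varieties,
endomorphisms and quotients through the construction. We specialise the
finished variety instead.

No novelty is claimed for the separate ingredients; the contribution is the
shorter proof which they give together. The quotient
$(V\times\tilde Y)/\Gamma$, the use of the Hodge structure of a finite cover,
and the rational approximation of invariant two-forms are taken from
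\cite{BR}, and the arguments are given again below. Lemma \ref{lemma:affine}
writes out the classical transfer argument, compare \cite[Ch.~III]{Brown}.
Lemma \ref{lemma:polar} is the polar decomposition familiar from symplectic
geometry \cite[\S12]{Cannas}. Rogov \cite[\S2.2]{Rogov} applied it
equivariantly to flat K\"ahler manifolds, in order to construct
\emph{non}-algebraic deformations. Proposition \ref{prop:specialise} is
folklore, and \cite{PR} extends it, up to homeomorphism, to singular
varieties. The density of CM points is classical for Shimura families of
polarised abelian varieties; in Theorem \ref{thm:deformation} it is read off
from the formula.

The implication from 1 to 5 has been generalised by deeper methods. Claudon
\cite{Claudon} proved it for linear groups. A recent preprint of Jiang and Li
\cite{JL} announces it for all K\"ahler groups. Their argument also passes
through a polarisable Hodge structure and a rational crossed homomorphism,
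in the setting of fibrations over stacks. Neither result is used here.

\subsection{Structure of the paper}

Theorem \ref{thm:main} is proved as a cycle of implications. Section
\ref{sec:hodge} contains $1\Rightarrow2$, section \ref{sec:construction}
contains $4\Rightarrow5$, and section \ref{sec:polar} supplies
$2\Rightarrow3\Rightarrow4$. Corollary \ref{cor:flat} and Theorem
\ref{thm:deformation} are also proved in section \ref{sec:polar}, and Theorem
\ref{thm:fields} in section \ref{sec:fields}.

\section{Holomorphic one-forms and the induced complex structure}
\label{sec:hodge}

We need the Hodge decomposition in degree one \cite[Ch.~6]{Voisin}:
\emph{On a compact K\"ahler manifold $M$, holomorphic one-forms are closed,
and $\alpha\mapsto[\re\alpha]$ is an $\bbR$-linear isomorphism from the space
$\Omega^1(M)$ of these forms onto $H^1(M,\bbR)=\Hom(\pi_1(M),\bbR)$.}

\begin{proposition}\label{prop:hodge}
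If $\Gamma$ is K\"ahler, then $V$ carries an invariant complex structure.
\end{proposition}

\begin{proof}
Let $\tilde X$ be the universal cover of a compact K\"ahler manifold with
fundamental group $\Gamma$. The finite cover $M=\tilde X/\Lambda$ is compact
K\"ahler, and $G$ acts on it holomorphically. So we have an isomorphism
\[
 \Pi:\Omega^1(M)\longrightarrow\Hom(\Lambda,\bbR)=V^*,\qquad
 \Pi(\alpha)(\lambda)=\re\int_x^{\lambda x}\alpha .
\]
The integral is taken in $\tilde X$ and does not depend on $x\in\tilde X$.
For $\gamma\in\Gamma$,
\[
 \int_x^{\lambda x}\gamma^*\alpha
 =\int_{\gamma x}^{(\gamma\lambda\gamma^{-1})\gamma x}\alpha ,
\]
which says that $\Pi(g^*\alpha)=\Pi(\alpha)\circ\mu(g)$ for all $g\in G$.
Multiplication by $i$ on $\Omega^1(M)$ commutes with every $g^*$. Transport
it to $V^*$ by $\Pi$ and take the transpose.
\end{proof}

\section{Construction of the projective manifold}\label{sec:construction}

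We first let $\Gamma$ act affinely on $V$.

\begin{lemma}\label{lemma:affine}
There is an action of $\Gamma$ on $V$ of the form
$\rho(\gamma)v=\bar\gamma v+c(\gamma)$, with $c(\lambda)=\lambda$ for all
$\lambda\in\Lambda$.
\end{lemma}

\begin{proof}
A choice of coset representatives gives a map $f:\Gamma\to\Lambda$ with
$f(\lambda\delta)=\lambda+f(\delta)$ for $\lambda\in\Lambda$ and
$\delta\in\Gamma$. The difference
\[
 d(\gamma,\bar\delta)=f(\gamma\delta)-\bar\gamma f(\delta)
\]
depends on $\delta$ only through $\bar\delta$, since replacing $\delta$ by
$\lambda\delta$ adds $\bar\gamma\lambda$ to both $f(\gamma\delta)$ and
$\bar\gamma f(\delta)$. Directly from the definition,
\[
 d(\lambda,g)=\lambda,\qquad
 d(\gamma_1\gamma_2,g)=d(\gamma_1,\bar\gamma_2g)+\bar\gamma_1d(\gamma_2,g).
\]
Hence the average $c(\gamma)=|G|^{-1}\sum_{g\in G}d(\gamma,g)$ satisfies
$c(\lambda)=\lambda$ and
$c(\gamma_1\gamma_2)=c(\gamma_1)+\bar\gamma_1c(\gamma_2)$. The last identity
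means that $\rho$ is an action.
\end{proof}

Projectivity will come from Kodaira's embedding theorem \cite[Ch.~7]{Voisin}:
\emph{A compact complex manifold is a projective variety as soon as it has a
K\"ahler form with rational periods.}

\begin{proposition}\label{prop:construction}
Suppose that an invariant complex structure $J$ has a polarisation. Then
$\Gamma\cong\pi_1(X)$ for a projective manifold $X$. If\/ $\Gamma$ has no
torsion, $X$ can be chosen with a flat K\"ahler metric.
\end{proposition}

\begin{proof}
The sum of the $G$-translates of a polarisation of $J$ is an invariant
polarisation $\omega$. We view it as a constant K\"ahler form on $(V,J)$. By
Serre's theorem, choose a projective manifold $Y$ with $\pi_1(Y)=G$. Let
$\eta$ be the pull-back to its compact universal cover $\tilde Y$ of a
K\"ahler form with integral periods. Consider the holomorphic action
\[
 \gamma\cdot(v,y)=(\rho(\gamma)v,\bar\gamma y)
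\]
of $\Gamma$ on the simply connected manifold $V\times\tilde Y$. An element
which fixes $(v,y)$ lies in $\Lambda$, as it fixes $y$, and then is trivial,
as it fixes $v$. So the action is free. It is properly discontinuous and
cocompact, because this holds for the finite index subgroup $\Lambda$. Hence
\[
 X=(V\times\tilde Y)/\Gamma
\]
is a compact complex manifold with fundamental group $\Gamma$.

The K\"ahler form $\omega+\eta$ is preserved by $\Gamma$ and descends to $X$.
On the $|G|$-sheeted cover $(V/\Lambda)\times\tilde Y$ of $X$ it has integral
periods. Its integral over a two-cycle in $X$ is $|G|^{-1}$ times its
integral over the full preimage of that cycle, and so is rational. By
Kodaira's theorem, $X$ is projective.

The stabiliser in $\Gamma$ of a point of $V$ meets $\Lambda$ trivially, so it
is finite. If $\Gamma$ has no torsion, it therefore acts freely on $V$. The
argument then applies without the factor $\tilde Y$, and $X=V/\Gamma$ is
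flat.
\end{proof}

\section{Polar decomposition and existence of polarisations}\label{sec:polar}

We pass from complex structures to bilinear forms and back. The gain is that
invariant forms, unlike invariant complex structures, are described by
\emph{linear} equations.

\subsection{From complex structures to forms}

The invariant alternating forms on $V$ are the solutions of a homogeneous
linear system with integer coefficients. They have a basis of rational forms,
so the rational ones are dense among them. The same holds for the invariant
symmetric forms.

\begin{lemma}\label{lemma:forms}
Let $J_0$ be an invariant complex structure. There is an invariant inner
product $b_0$ such that $\omega_0=b_0(J_0\cdot,\cdot)$ is an invariant
symplectic form. Moreover, $V$ carries an invariant integral symplectic form.
\end{lemma}

\begin{proof}
Obtain $b_0$ by averaging an inner product over the finite group generated by
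$\mu(G)$ and $J_0$. Then $\omega_0$ is invariant and non-degenerate. It is
alternating because $b_0(J_0v,v)=b_0(J_0^2v,J_0v)=-b_0(J_0v,v)$. A rational
invariant alternating form close to $\omega_0$ is still non-degenerate, and a
positive multiple of it is integral.
\end{proof}

\subsection{From forms to complex structures}

\begin{lemma}\label{lemma:polar}
Let $b$ be an inner product and $\omega$ a symplectic form on $V$, both
invariant. Define $A\in\End(V)$ by $\omega(u,v)=b(Au,v)$. Then
\begin{equation}\label{eq:J}
 J(b,\omega)=A\,(-A^2)^{-1/2}
\end{equation}
is a real polynomial in $A$. It is an invariant complex structure $J$, and
$\omega(\cdot,J\cdot)$ is an inner product.
\end{lemma}

\begin{proof}
The map $A$ is invertible and skew-adjoint for $b$. It commutes with $G$,
since both forms are invariant. Thus $-A^2=A^*A$ is self-adjoint and positive
definite. Choose a real polynomial $q$ with $q(t)=t^{-1/2}$ at each of its
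eigenvalues. Then $Q=q(-A^2)$ is the positive definite self-adjoint map
$(-A^2)^{-1/2}$. So $J=AQ$ is a polynomial in $A$, and it commutes with $G$.
Finally,
\[
 J^2=A^2Q^2=-\id,\qquad \omega(u,Jv)=b(Au,QAv),
\]
and the last expression is an inner product.
\end{proof}

This closes the cycle.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:hodge} gives $1\Rightarrow2$, and Lemma
\ref{lemma:forms} gives $2\Rightarrow3$. If $\omega$ is as in condition 3 and
$b$ is any invariant inner product, then $\omega$ is a polarisation of
$J(b,\omega)$ by Lemma \ref{lemma:polar}. Hence $3\Rightarrow4$. Proposition
\ref{prop:construction} gives $4\Rightarrow5$, and $5\Rightarrow1$ holds for
every group.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:flat}]
Theorem \ref{thm:main} and Proposition \ref{prop:construction} give
$1\Rightarrow2$. A compact flat manifold is covered by Euclidean space, so
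$2\Rightarrow3\Rightarrow4$. A non-trivial finite cyclic group has non-zero
cohomology in infinitely many degrees, and therefore cannot act freely on a
contractible manifold. Hence $4\Rightarrow1$.
\end{proof}

\subsection{Density and complex multiplication}

This subsection is not needed for Theorems \ref{thm:main} and
\ref{thm:fields}. We now take both forms in \eqref{eq:J} to be rational.

\begin{proof}[Proof of Theorem \ref{thm:deformation}]
Choose $(b_0,\omega_0)$ as in Lemma \ref{lemma:forms}. For this pair $A=J_0$,
so $J(b_0,\omega_0)=J_0$. Let $B$ be a small open ball around
$(b_0,\omega_0)$ in the space of invariant pairs $(b,\omega)$ with $b$
symmetric and $\omega$ alternating. On $B$, the form $b$ is positive
definite, $\omega$ is non-degenerate, $A$ depends continuously on
$(b,\omega)$, and $\|A^2+\id\|<1/2$ in a fixed operator norm. Evaluation on
the eigenspaces of $-A^2$ gives
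\[
 (-A^2)^{-1/2}=\sum_{k\ge0}\binom{-1/2}{k}(-A^2-\id)^k .
\]
The series converges uniformly, so $J(b,\omega)$ is continuous on $B$. Shrink
$B$ until its image lies in $U$, and choose a pair of rational forms
$(b,\omega)\in B$. The segment from $(b_0,\omega_0)$ to $(b,\omega)$ maps to
a path in $U$ from $J_0$ to $J=J(b,\omega)$. A positive multiple of $\omega$
is a polarisation of $J$.

For this pair, $A$ preserves $V_\bbQ$. As $A$ is skew-adjoint, the
$b$-orthogonal complement of an $A$-stable subspace of $V_\bbQ$ is
$A$-stable. Hence $V_\bbQ$ is a direct sum of simple $\bbQ[A]$-modules $W_j$.
Each $W_j$ has dimension one over the field $F_j=\bbQ[a_j]$, where
$a_j=A|_{W_j}$. The conjugates of $a_j$ are eigenvalues of $A$, so they are
purely imaginary and non-zero. Thus $F_j$ is a totally imaginary quadratic
extension of the totally real field $\bbQ[a_j^2]$, that is, a CM-field.

Being a polynomial in $A$, the map $J$ preserves $W_j\otimes\bbR$ and
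commutes there with $F_j$. So $T_j=(W_j\otimes\bbR,J)/(\Lambda\cap W_j)$ is a
complex torus with $F_j\subset\End(T_j)\otimes\bbQ$ and
$[F_j:\bbQ]=2\dim T_j$. The sum map $\prod_jT_j\to(V,J)/\Lambda$ is an
isogeny.
\end{proof}

\section{Specialisation to a number field}\label{sec:fields}

The field of definition has nothing to do with the structure of $\Gamma$. We
use three standard facts.
\begin{enumerate}
\item[(a)] A morphism of finite type between noetherian schemes is smooth at
a point if and only if it is flat there and its fibre is smooth there. These
points form an open set. Smoothness over a field can be tested after any
field extension \cite[\S17]{EGA}.
\item[(b)] An irreducible variety over $\Qbar$ stays irreducible over $\bbC$,
and its complex points are therefore connected in the classical topology
\cite[Ch.~VII, \S2]{Shafarevich}.
\item[(c)] The fibres of a proper submersion onto a connected manifold are
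diffeomorphic to each other (Ehresmann, see \cite[Ch.~9]{Voisin}).
\end{enumerate}

\begin{proposition}\label{prop:specialise}
Every smooth projective variety $X\subset P^N\bbC$ is diffeomorphic to a
smooth projective variety $X'\subset P^N\bbC$ defined over a number field.
\end{proposition}

\begin{proof}
Choose finitely many homogeneous generators of the ideal of $X$, and let
$R\subset\bbC$ be the $\Qbar$-algebra generated by their coefficients. Then
$S=\Spec R$ is an irreducible variety over $\Qbar$. The same equations define
a closed subscheme $\mathcal X\subset P^N\times S$, with proper projection
$p:\mathcal X\to S$. The inclusion $R\subset\bbC$ is a point $s\in S(\bbC)$
which lies over the generic point of $S$ and has fibre $X$.

By (a), the generic fibre of $p$ is smooth. Flatness over the generic point
is automatic, so $p$ is smooth along this fibre. The image of the non-smooth
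locus of $p$ is therefore a closed subset of $S$ which misses the generic
point. Remove it, together with the singular locus of $S$. There remains a
smooth open subvariety $S_0$ over which $p$ is smooth and proper, and
$s\in S_0(\bbC)$. By (b) and (c), all fibres over $S_0(\bbC)$ are
diffeomorphic to $X$.

By the Nullstellensatz, $S_0$ has a $\Qbar$-point. Its fibre $X'$ is smooth
and connected. It is cut out by finitely many equations with algebraic
coefficients, and these coefficients generate a number field.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fields}]
Apply Proposition \ref{prop:specialise} to the projective manifold furnished
by Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR}
O.~Baues and J.~Riesterer.
\newblock Virtually abelian K\"ahler and projective groups.
\newblock {\em Abh. Math. Semin. Univ. Hambg.}, 81:191--213, 2011.
\newblock Numbering as in arXiv:0911.2459.

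\bibitem{Brown}
K.~S. Brown.
\newblock {\em Cohomology of groups}.
\newblock Springer, 1982.

\bibitem{Cannas}
A.~Cannas da Silva.
\newblock {\em Lectures on symplectic geometry}.
\newblock Lecture Notes in Mathematics 1764. Springer, 2001.

\bibitem{CD}
F.~Catanese and A.~Demleitner.
\newblock Rigid group actions on complex tori are projective (after Ekedahl).
With an appendix by the authors and B.~Claudon.
\newblock {\em Commun. Contemp. Math.}, 22(7):1950092, 2020.

\bibitem{Claudon}
B.~Claudon.
\newblock Smooth families of tori and linear K\"ahler groups.
\newblock {\em Ann. Fac. Sci. Toulouse Math. (6)}, 27:477--496, 2018.

\bibitem{EGA}
A.~Grothendieck.
\newblock \'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie.
\newblock {\em Publ. Math. IH\'ES}, 32, 1967.

\bibitem{JL}
T.~Jiang and J.~Li.
\newblock Projective realizations of K\"ahler groups.
\newblock Preprint, arXiv:2611.39577, 2026.

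\bibitem{Johnson}
F.~E.~A. Johnson.
\newblock Flat algebraic manifolds.
\newblock In {\em Geometry of low-dimensional manifolds 1 (Durham, 1989)},
London Math. Soc. Lecture Note Ser. 150, pages 73--91, 1990.

\bibitem{PR}
A.~Parusi\'nski and G.~Rond.
\newblock Algebraic varieties are homeomorphic to varieties defined over
number fields.
\newblock {\em Comment. Math. Helv.}, 95(2):339--359, 2020.

\bibitem{Rogov}
V.~Rogov.
\newblock Non-algebraic deformations of flat K\"ahler manifolds.
\newblock arXiv:1911.00798.

\bibitem{Serre}
J.-P. Serre.
\newblock Sur la topologie des vari\'et\'es alg\'ebriques en
caract\'eristique $p$.
\newblock In {\em Symposium internacional de topolog\'{\i}a algebraica},
pages 24--53, 1958.

\bibitem{Shafarevich}
I.~R. Shafarevich.
\newblock {\em Basic algebraic geometry}.
\newblock Springer, 1974.

\bibitem{Voisin}
C.~Voisin.
\newblock {\em Hodge theory and complex algebraic geometry I}.
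\newblock Cambridge University Press, 2002.

\end{thebibliography}
\end{document}
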